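\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Pop}{\textsc{PopularMatching}}
\newcommand{\PerfPop}{\textsc{PerfectPopularMatching}}
\newcommand{\DomEdge}{\textsc{DominantEdge}}
\newcommand{\MSAT}{\textsc{Monotone-3-SAT}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{.93\textwidth}{#1\\
\textbf{Input:} #2\\ \textbf{Task:} #3}}\end{center}}

\title{Popular Matchings with a Single Tie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is popular if no other matching defeats it in a vote among the
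agents. Two-sided markets with strict preferences always have a popular
matching. With ties of length three, deciding existence is known to be
NP-complete, and Cseh, Huang, and Kavitha left open the case of ties of length
two. We settle this case: the problem is NP-complete even if the entire instance
contains exactly one tie, this tie has length two, and every preference list has
at most three entries. On the other hand, a perfect popular matching can be found
in polynomial time, if one exists, whenever all ties belong to one agent. For
complete lists with a single tie, the problem is therefore tractable if the two
sides have equal size and NP-complete if their sizes differ by one. Our
construction also proves NP-completeness for markets with a single weighted voter
and for roommate instances with lists of length at most three.
\end{abstract}

\section{Introduction}

In a two-sided matching market, workers and firms rank each other and have to be
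paired up. The classical goal is stability, and \citet{GS62} showed that it can
always be achieved. \citet{Gar75} suggested letting the participants vote instead.
In a comparison of two matchings, every agent supports the one in which they fare
better, and a matching that never loses such a comparison is called popular. Under
strict preferences, stable matchings have this property, so a popular matching is
always available.

Real participants are sometimes unable to distinguish two options. An indifferent
agent abstains from the vote, and abstentions destroy the existence guarantee.
\citet{BIM10} proved that deciding whether a popular matching exists then becomes
NP-complete. \citet{CHK17} confined the ties to one side of the market, with every
list on that side being either strict or a single tie of length at most three.
They left open the complexity for ties of length two. Since both reductions use an
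unbounded number of ties, one could also hope that markets with few ties are easy.

We show that neither short ties nor few ties help. Our main result
(Theorem~\ref{thm:main}) is that the problem is NP-complete when \emph{one} agent
is indifferent between their \emph{two} neighbors, all other preferences are
strict, and no list has more than \emph{three} entries. None of these three numbers
can be lowered unless $\mathrm{P}=\mathrm{NP}$. We also locate the source of the
hardness. If all ties belong to one agent, then one can efficiently search for a
popular matching that covers everybody (Theorem~\ref{thm:perfect}). A single
unmatched agent, or a second agent with ties, restores NP-completeness even for
complete lists (Theorem~\ref{thm:complete}). Finally, we transfer the hardness to
markets with one weighted voter and to roommate instances of maximum degree three
(Theorems~\ref{thm:weight} and~\ref{thm:room}).

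Our starting point is the \emph{hybrid instance} of \citet{BCGS24}. Once the
partner of one exceptional agent is fixed, that agent's preferences can be replaced
by a strict list tailored to this partner, and the theory of strict preferences
applies again. We use this idea in both directions. Moving the partner to the
bottom of its tie yields our algorithm. Moving it to the top shows that all popular
matchings in our reduction have a rigid form.

\section{Related Work}

The closest results are the two hardness theorems of \citet{BIM10} and
\citet{CHK17} discussed above. The latter paper also gives a polynomial-time
algorithm for the case where one side has strict lists and every agent on the other
side is indifferent among all neighbors. When only one side votes, ties cause no
computational difficulty \citep{AIKM07}.

\citet{BCGS24} introduced hybrid instances to find a matching that is popular in
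several strict instances that differ in one agent's list. They also proved that
their problem is NP-complete for two such agents. We borrow the layout of that
reduction, which they credit in part to \citet{FKPZ19}: each clause is a chain that
a true literal has to cut, and contradictory literals create a blocking edge. Their
reduction uses two exceptional agents, one of whom has a long list. Our new
ingredients are a five-agent gadget in which one tie forces the cut, and a
degree-three construction whose popular matchings can be controlled without any
further exceptional agent. Thus one agent with a tie is harder to accommodate than
one agent with several strict lists.

Existence is also NP-complete for strict preferences in non-bipartite graphs
\citep{FKPZ19,GMSZ19} and for weighted voters \citep{HC24}. We are not aware of
earlier proofs for maximum degree three or for a single non-unit weight.

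Other work responds to non-existence by changing the solution concept. One can allow
lotteries over matchings \citep{KMN11}, count indifferent agents for or against the
current matching \citep{Csa23}, or select a small set of matchings
\citep{CLN25,KMS26}.

\section{Preliminaries}

We fix our notation and collect the known results that we use.

\subsection{Popular Matchings}

An \emph{instance} $\I$ consists of a bipartite graph $(W\cup F,E)$ on
\emph{workers} $W$ and \emph{firms} $F$, together with a weak order $\succsim_v$
over the neighbors of each \emph{agent} $v\in W\cup F$. Every agent prefers each
neighbor to being unmatched. A \emph{tie} is an indifference class with at least two
members, and its size is its \emph{length}. An instance is \emph{strict} if it has
no ties and \emph{complete} if its graph is complete bipartite. We write $wf$ for the
edge $\{w,f\}$ and $M(v)$ for the partner of $v$ in a matching $M$.

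When a matching $N$ challenges a matching $M$, the \emph{vote} of agent $v$ is
$\omega_v$, $-\omega_v$, or $0$ according to whether $v$ is better off, worse off,
or equally well off in $N$. The weights satisfy $\omega_v=1$ everywhere except in
Theorem~\ref{thm:weight}. We denote the sum of all votes by $\Delta^{\I}(N,M)$ and
drop the superscript when possible. The matching $M$ is \emph{popular} if
$\Delta(N,M)\le 0$ for every $N$. It is \emph{dominant} if, in addition,
$\Delta(N,M)<0$ whenever $|N|>|M|$. By definition, no popular matching is larger
than a dominant one.

The \emph{gain} $g_M(e)$ of an edge $e$ is the sum of the votes of its two endpoints
for a challenger containing $e$. Writing $V(M)$ for the set of agents covered by $M$,
we have
\begin{equation}\label{eq:margin}
\Delta(N,M)=\sum_{e\in N}g_M(e)-\sum_{v\in V(M)\setminus V(N)}\omega_v .
\end{equation}
In a strict instance with unit weights, all gains lie in $\{-2,0,2\}$, and $M$ is
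\emph{stable} if no gain is positive.

We certify popularity by linear programming duality, a method that goes back to
\citet{KMN11}. We include the short proof to cover ties and weights.

\begin{lemma}\label{lem:levels}
A matching $M$ is popular if and only if it has a \emph{level function}, that is, a
function $\ell\colon W\cup F\to\mathbb R$ such that
\begin{enumerate}
\item[(L1)] $\ell(w)=\ell(f)$ for all $wf\in M$, and $\ell(v)=0$ for all unmatched $v$,
\item[(L2)] $\ell(f)-\ell(w)\ge g_M(wf)$ for all $wf\in E$ with $w\in W$ and $f\in F$, and
\item[(L3)] $\ell(w)\le\omega_w$ for all $w\in W$, and $\ell(f)\ge-\omega_f$ for all $f\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(v)=-\omega_v$ for $v\in V(M)$ and $h(v)=0$ otherwise. Consider maximizing
$\sum_e g_M(e)\xi_e+\sum_v h(v)\sigma_v$ subject to $\xi,\sigma\ge0$ and
$\sigma_v+\sum_{e\ni v}\xi_e=1$ for all $v$. The constraint matrix is totally
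unimodular, so by \eqref{eq:margin} the optimum is $\max_N\Delta(N,M)$. As $M$ has
value $0$, it is popular exactly if it is optimal. The dual constraints are
\begin{equation}\label{eq:dual}
\alpha_v+\alpha_{v'}\ge g_M(vv')\ \text{ for all } vv'\in E,
\qquad \alpha_v\ge h(v)\ \text{ for all } v.
\end{equation}
By complementary slackness, $M$ is optimal exactly if some solution of
\eqref{eq:dual} is tight on the edges of $M$ and at the unmatched agents. Now put
$\ell(f)=\alpha_f$ and $\ell(w)=-\alpha_w$.
\end{proof}

For unit weights, (L1) and (L3) place all levels in $[-1,1]$.

\subsection{Popularity with Ties}

We study the following two problems.

\problem{\Pop}{An instance $\I$, possibly with ties.}
{Decide whether $\I$ has a popular matching.}

\problem{\PerfPop}{An instance $\I$, possibly with ties.}
{Decide whether $\I$ has a popular matching that covers all agents.}

By \eqref{eq:margin}, testing a given matching for popularity is a maximum-weight
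matching problem \citep[see also][]{BIM10}. This remains true with weights and in
non-bipartite graphs. Hence all existence problems in this paper belong to NP, and
our completeness proofs only address hardness.

One tie is enough to rule out a popular matching.

\begin{example}\label{ex:basic}
Let $W=\{x,r,u\}$ and $F=\{y,z\}$, with preferences
\[
x\colon y\sim z,\qquad r\colon y\succ z,\qquad u\colon z\succ y,\qquad
y\colon x\succ u\succ r,\qquad z\colon x\succ r\succ u .
\]
A popular matching is maximal, so it covers both firms. It also covers $x$, because
otherwise pairing $x$ with $y$ helps two agents and hurts one. Four candidates remain:
\[
\{xy,rz\},\qquad \{xz,ry\},\qquad \{xz,uy\},\qquad \{xy,uz\}.
\]
Each loses to the next one by two votes to one, and the last loses to the first in
the same way.\hfill$\lhd$
\end{example}

\subsection{Related Algorithmic Problems}

Our algorithm calls the following problem, which \citet{CK18} solve in polynomial time.

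\problem{\DomEdge}{A strict instance and an edge $e$.}
{Find a dominant matching containing $e$, or report that there is none.}

Our reductions start from the following NP-complete problem \citep{GJ79}. We allow a
literal to be repeated within a clause.

\problem{\MSAT}{A CNF formula $\varphi$ in which every clause consists of three
positive literals or of three negative literals.}
{Decide whether $\varphi$ is satisfiable.}

\section{Results}

We begin with the tractable case and then show that it cannot be extended.

\subsection{Perfect Matchings and Ties of One Agent}

Suppose that all ties of $\I$ belong to one agent $x$, and let $e=xy$ be an edge.
The \emph{hybrid instance} $\Hy_e$ is the strict instance obtained by giving $x$ the
following list. It starts with all neighbors $z\ne y$ such that $z\succsim_x y$,
continues with $y$, and ends with the remaining neighbors. The order within the first
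and last part is arbitrary. This is the construction of \citet{BCGS24}, applied to
the family of all ways of breaking the ties of $x$.

Passing to $\Hy_e$ turns an abstention of $x$ into a vote for the challenger. For
perfect matchings, parity shows that this vote is never decisive.

\begin{lemma}\label{lem:hybrid}
A perfect matching $M$ with $e\in M$ is popular in $\I$ if and only if it is popular
in $\Hy_e$.
\end{lemma}

\begin{proof}
Only the vote of $x$ can differ between the two instances, and if it does, then it is
$0$ in $\I$ and $1$ in $\Hy_e$. Therefore, every matching $N$ satisfies
\begin{equation}\label{eq:sandwich}
\Delta^{\I}(N,M)\le\Delta^{\Hy_e}(N,M)\le\Delta^{\I}(N,M)+1 .
\end{equation}
The first inequality shows that popularity in $\Hy_e$ implies popularity in $\I$.

Conversely, assume that $\Delta^{\Hy_e}(N,M)>0$. Then the votes on some connected
component $C$ of the symmetric difference $M\oplus N$ have a positive sum, and we may
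assume that $N=M\oplus C$. Since $M$ is perfect, it pairs up the agents of $C$, so
their number is even. Each of them votes $1$ or $-1$ in the strict instance $\Hy_e$.
Hence $\Delta^{\Hy_e}(N,M)\ge2$, and \eqref{eq:sandwich} yields
$\Delta^{\I}(N,M)\ge1$.
\end{proof}

\begin{theorem}\label{thm:perfect}
If all ties belong to one agent, then \PerfPop{} can be solved in polynomial time.
If, in addition, the instance is complete and $|W|=|F|$, then so can \Pop.
\end{theorem}

\begin{proof}
For every edge $e$ at $x$, solve \DomEdge{} for $\Hy_e$ and $e$. Accept if one of the
returned matchings is perfect. By Lemma~\ref{lem:hybrid}, such a matching is popular
in $\I$.

Now let $M$ be a perfect popular matching of $\I$, and let $e$ be its edge at $x$. By
Lemma~\ref{lem:hybrid}, $M$ is popular in $\Hy_e$, and it is dominant there because no
larger matching exists. Hence the call for $e$ returns a dominant matching. This
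matching is at least as large as $M$ and thus perfect.

For the second statement, popular matchings are maximal, and maximal matchings of a
complete instance with $|W|=|F|$ are perfect.
\end{proof}

\subsection{A Single Tie of Length Two}

An alternating path that ends at one unmatched agent can have an odd number of agents,
so the parity argument needs $M$ to be perfect. Without this assumption, the problem
becomes intractable.

\begin{theorem}\label{thm:main}
\Pop{} is NP-complete even if one agent has exactly two neighbors and is indifferent
between them, all other agents have strict preferences, and every agent has at most
three neighbors.
\end{theorem}

The proof has two parts. First, we encode a formula $\varphi$ in a strict instance
with two distinguished agents $s$ and $t$, such that $s$ can have a higher level than
$t$ exactly if $\varphi$ is satisfiable. Second, we attach a variant of
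Example~\ref{ex:basic} that forces this difference in levels.

\subsubsection{The Core Instance}

A \emph{ring} of size $k\ge2$ has workers $w_1,\dots,w_k$ and firms $f_1,\dots,f_k$
with preferences
\[
w_i\colon f_i\succ f_{i+1},\qquad f_i\colon w_{i-1}\succ w_i ,
\]
where indices are taken modulo $k$. A ring is a cycle and has two perfect matchings.
In its \emph{$W$-state} $\{w_if_i\}_i$, all workers have their better ring neighbor
and all firms their worse one. In its \emph{$F$-state} $\{w_if_{i+1}\}_i$, the roles
are reversed. In both states, all ring edges have gain~$0$.

A \emph{link} $R\to R'$ is an edge between a worker of ring $R$ and a firm of ring
$R'$. Each ring agent will have at most one neighbor outside the ring. The type of a
link determines where its endpoints insert each other into their lists, as specified
in Table~\ref{tab:links}. The gains in the table follow from the observation that an
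endpoint votes for a link of rank~1, against a link of rank~3, and for a link of
rank~2 exactly if they are matched to their worse ring neighbor.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cccc}
 & \multicolumn{2}{c|}{Rank at the} & \multicolumn{4}{c}{Gain when $(R,R')$ have states}\\
Type of $R\to R'$ & worker & firm & $(W,W)$ & $(W,F)$ & $(F,W)$ & $(F,F)$\\\hline
plain       & 3 & 1 & $0$  & $0$  & $0$ & $0$\\
entry       & 3 & 2 & $0$  & $-2$ & $0$ & $-2$\\
exit        & 2 & 3 & $-2$ & $-2$ & $0$ & $0$\\
consistency & 2 & 2 & $0$  & $-2$ & $2$ & $0$
\end{tabular}
\caption{The four types of links.}\label{tab:links}
\end{table}

Given an instance $\varphi$ of \MSAT, the \emph{core} has two rings $S$ and $T$ and
one ring for every occurrence of a literal. We call the latter \emph{positive} or
\emph{negative} according to the sign of the literal. The rings are connected as
follows.
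\begin{itemize}
\item A positive clause with rings $P_1,P_2,P_3$ has entry links $S\to P_1$,
$P_1\to P_2$, and $P_2\to P_3$, and a plain link $P_3\to T$.
\item A negative clause with rings $Q_1,Q_2,Q_3$ has a plain link $S\to Q_1$, and exit
links $Q_1\to Q_2$, $Q_2\to Q_3$, and $Q_3\to T$.
\item There is a consistency link $P\to Q$ for every positive ring $P$ and negative
ring $Q$ of the same variable.
\item For every positive ring, there is an additional \emph{spare worker}. Their only
neighbor is a firm of that ring, who ranks them last.
\end{itemize}
Finally, we reserve a firm $s$ of $S$ and a worker $t$ of $T$ that have no neighbor
outside their rings. We choose the rings large enough that all these roles are played
by distinct agents. The core is strict, has polynomial size, and has maximum degree
three.

A \emph{ring matching} puts every ring into one of its two states and has no other
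edges. A positive ring is \emph{on} if it is in its $F$-state, and a negative ring is
\emph{on} if it is in its $W$-state. Otherwise, they are \emph{off}.

\begin{lemma}\label{lem:core}
The following statements hold for the core.
\begin{enumerate}
\item If some ring matching has a level function with $\ell(s)>\ell(t)$, then
$\varphi$ is satisfiable.
\item If $\varphi$ is satisfiable, then some ring matching has a level function with
values in $\{0,1\}$ such that $\ell(s)=1$ and $\ell(t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, applying (L1) and (L2) around a ring $R$ shows that all its
agents have the same level $\ell(R)$. A spare worker has level $0$ and their edge has
gain $0$, so $\ell(P)\ge0$ for every positive ring $P$. Also, $\ell(Q)\le1$ for every
negative ring $Q$. By (L2), no consistency link has gain $2$. Thus a positive and a
negative ring of the same variable are never both on.

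If all three rings of a clause were off, then its four links would have gain $0$, and
(L2) would imply $\ell(T)\ge\ell(S)$. Hence every clause has a ring that is on. Set a
variable to true if and only if one of its positive rings is on. Then every ring that
is on represents a true literal, so $\varphi$ is satisfied.

For the second statement, fix a satisfying assignment. Switch on exactly the rings of
true literals, and put $S$ and $T$ into their $W$-states. Give level $1$ to $S$, and
level $0$ to $T$ and to the spare workers. In a positive clause whose \emph{first}
true literal is at position $j$, give $P_i$ level $1$ if $i<j$. In a negative clause
whose \emph{last} true literal is at position $j$, give $Q_i$ level $1$ if $i\le j$.
All other rings get level~$0$.

Conditions (L1) and (L3) hold, and so does (L2) for ring edges and for the edges of
spare workers. Among the four links of a clause, exactly one leads from level $1$ to
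level $0$. It is the entry link into $P_j$ or the exit link out of $Q_j$, and it has
gain $-2$ because that ring is on. The other three links join equal levels and have
gain at most $0$.

It remains to check a consistency link $P\to Q$. Exactly one of its rings is on, so
both are in the same state and the gain is $0$. If $P$ is on, then $\ell(P)=0$. If $Q$
is on, then $\ell(Q)=1$. In either case, $\ell(Q)-\ell(P)\ge0$.
\end{proof}

Next, we need a reason for popular matchings to induce ring matchings. We use three
ring matchings, called the \emph{reference matchings}. In the first, all rings are in
their $W$-states. In the second, all rings are in their $F$-states. In the third, the
negative rings are in their $F$-states and all other rings are in their $W$-states. By
Table~\ref{tab:links}, all three are stable in the core. Moreover, exit links have gain
$-2$ in the first, entry links in the second, and consistency links in the third.

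\begin{lemma}\label{lem:rigid}
Let $\J$ be a strict instance obtained from the core by adding a possibly empty set $X$
of agents, where $s$ and $t$ are the only core agents that may have neighbors in $X$.
Let $L$ be a matching within $X$ that covers all firms of $X$, and suppose that
$K\cup L$ is stable in $\J$ for every reference matching $K$. Then every popular
matching of $\J$ is the union of a ring matching and a matching within $X$ that covers
exactly $V(L)$.
\end{lemma}

\begin{proof}
Let $M$ be popular, and let $M_0=K\cup L$ for a reference matching $K$. We have
$\Delta(M,M_0)=-\Delta(M_0,M)\ge0$. Since $M_0$ is stable, no term in the expression
\eqref{eq:margin} for $\Delta(M,M_0)$ is positive. Consequently,
\begin{equation}\label{eq:tight}
V(M_0)\subseteq V(M)\qquad\text{and}\qquad g_{M_0}(e)=0\ \text{ for all } e\in M .
\end{equation}
As $M_0$ covers all firms, it is a maximum matching, so $V(M)=V(M_0)$. In particular,
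the spare workers are unmatched. Applying \eqref{eq:tight} to all three reference
matchings shows that $M$ contains no entry, exit, or consistency link.

Call the rings and the set $X$ \emph{parts}, and order them as follows: the positive
rings, $T$, $X$, $S$, and the negative rings. An edge of $M$ between two parts is a
plain link or connects $X$ to $s$ or $t$. In each case, its worker lies in an earlier
part than its firm. Suppose that there is such an edge, and consider the earliest part
incident with one. All firms of this part are matched within the part. Because
$V(M)=V(M_0)$, the part has equally many matched workers and firms. Hence its matched
workers are matched within the part as well, a contradiction. So $M$ induces a perfect
matching on each ring and on $V(L)$.
\end{proof}

\subsubsection{The Tie Gadget}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varphi$, we obtain $\I$ from the core by adding workers $x,r,u$ and firms
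$y,z$ with the following preferences.
\[
\begin{array}{ll@{\qquad\qquad}ll}
x\colon & y\sim z   & y\colon & x\succ u\succ t\\
r\colon & s\succ z  & z\colon & x\succ r\succ u\\
u\colon & z\succ y  &         &
\end{array}
\]
The firm $s$ ranks $r$ last, and the worker $t$ ranks $y$ first. The instance satisfies
the restrictions of the theorem. We show that it has a popular matching if and only if
$\varphi$ is satisfiable.

\begin{claim}\label{cl:forward}
If $\varphi$ is satisfiable, then $\I$ has a popular matching.
\end{claim}

\begin{proof}
Take the ring matching and the level function from the second part of
Lemma~\ref{lem:core}, and add the edges $xy$ and $rz$. Put
$\ell(x)=\ell(y)=\ell(u)=0$ and $\ell(r)=\ell(z)=1$. Then (L1) and (L3) hold. The new
edges outside the matching satisfy (L2), as the following table shows.
\[
\begin{array}{l|ccccc}
\text{edge } wf   & xz & uz & uy & rs & ty\\\hline
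\text{gain}       & 1  & 0  & 0  & 0  & 0\\
\ell(f)-\ell(w)   & 1  & 1  & 0  & 0  & 0
\end{array}
\]
By Lemma~\ref{lem:levels}, the matching is popular.
\end{proof}

For the converse, we pass to a hybrid instance in which the partner of $x$ is at the top
of the tie.

\begin{claim}\label{cl:form}
Every popular matching $M$ of $\I$ consists of a ring matching and the edges $xy$ and
$rz$.
\end{claim}

\begin{proof}
If $x$ were unmatched, then pairing $x$ with $y$ would help both and hurt at most one
agent. Hence $M(x)=v$ for some $v\in\{y,z\}$. Let $\J_v$ be the strict instance in which
the tie is broken in favor of $v$. In $\J_v$, agent $x$ votes $-1$ for every challenger
that does not contain $xv$. Thus $\Delta^{\J_v}(N,M)\le\Delta^{\I}(N,M)\le0$ for all
$N$, and $M$ is popular in $\J_v$.

Let $L_y=\{xy,rz\}$ and $L_z=\{xz,uy\}$. For every reference matching $K$, the matching
$K\cup L_v$ is stable in $\J_v$. Indeed, $K$ is stable in the core, $x$ has their first
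choice, $s$ votes against $rs$, and $y$ votes against $ty$. If $v=y$, the remaining
edges are $uy$ and $uz$. If $v=z$, they are $rz$ and $uz$. In both cases, the firms vote
against these edges.

By Lemma~\ref{lem:rigid}, $M$ consists of a ring matching and a perfect matching on the
four agents of $V(L_v)$. The latter contains $xv$, so it equals $L_v$. If $v=z$, then
replacing $L_z$ by $\{xy,uz\}$ helps $y$ and $u$, hurts $z$, and leaves $x$ indifferent
in $\I$. This contradicts popularity, so $v=y$.
\end{proof}

Now let $M$ be popular in $\I$, with level function $\ell$. By Claim~\ref{cl:form}, the
edges $rs$ and $ty$ have gain $0$ and the edge $xz$ has gain $1$. Therefore,
\begin{equation}\label{eq:gap}
\ell(s)\ge\ell(r)=\ell(z)>\ell(x)=\ell(y)\ge\ell(t).
\end{equation}
The restriction of $\ell$ to the core is a level function for the ring matching in $M$.
By the first part of Lemma~\ref{lem:core}, $\varphi$ is satisfiable.
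\end{proof}

The only tie in $\I$ is the entire list of $x$. Hence $\I$ belongs to the class of
instances whose complexity \citet{CHK17} left open.

The bound on the list length is also tight. If all lists have at most two entries, then
the graph consists of paths and cycles. By total unimodularity, the levels in
Lemma~\ref{lem:levels} can be taken from $\{-1,0,1\}$. Each agent then has at most nine
combinations of outcome and level, and every constraint involves one agent or two
adjacent agents. Dynamic programming solves this in polynomial time for any number of
ties.

\subsection{Complete Preferences}

We now show that both assumptions behind the algorithm for complete instances in
Theorem~\ref{thm:perfect} are needed.

\begin{theorem}\label{thm:complete}
\Pop{} is NP-complete for complete instances in each of the following cases:
\begin{enumerate}
\item $|W|=|F|+1$ and there is a single tie, which has length two;
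\item $|W|=|F|$ and only two agents have ties.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first case, take the instance from the proof of Theorem~\ref{thm:main} and
delete the spare workers, so that $|W|=|F|+1$. Then let each agent append all missing
agents of the other side to the end of their list, in any strict order. We call the new
edges \emph{appended}.

If $\varphi$ is satisfiable, then the matching and the levels from
Claim~\ref{cl:forward} still work. All levels lie in $\{0,1\}$, and $u$ is the only
unmatched agent. Appended edges at $u$ have gain $0$ and all other appended edges have
gain $-2$, so they satisfy (L2).

Conversely, let $M$ be popular. Put $v=z$ if $M(x)=z$, and $v=y$ otherwise. Breaking the
tie in favor of $v$ does not increase the vote of $x$ for any challenger, so $M$ is
popular in the resulting instance $\J_v$. The matchings $K\cup L_v$ remain stable in
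$\J_v$ because every firm votes against every appended edge. Hence \eqref{eq:tight}
holds, and $M$ covers the same agents as these matchings. An appended edge between two
such agents has gain $-2$ with respect to $K\cup L_v$, so $M$ contains no appended edge.
From here, the proofs of Lemma~\ref{lem:rigid} and Claim~\ref{cl:form} apply unchanged,
and we obtain \eqref{eq:gap}. The first part of Lemma~\ref{lem:core} used the spare
workers only to derive $\ell(P)\ge0$ for positive rings $P$. This inequality now follows
from the appended edges of gain $0$ between the unmatched worker $u$ and the firms of
$P$. Thus $\varphi$ is satisfiable.

For the second case, add a firm that is indifferent among all workers and is ranked last
by each of them. Assigning the unmatched worker to this firm is a bijection between the
maximal matchings of the old and the new instance, and it preserves $\Delta$. Popular
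matchings are maximal, and it suffices to test them against maximal challengers, since
adding an edge to a challenger lowers no vote. Hence the new instance has a popular
matching if and only if the old one does.
\end{proof}

\subsection{Popular Matchings in Related Models}

The core can be combined with other ways of forcing $\ell(s)>\ell(t)$. We give two, both
with strict preferences. The first weakens the vote of $x$ instead of letting $x$ abstain.

\begin{theorem}\label{thm:weight}
Fix a rational $\omega\in(0,1)$. Deciding whether a strict instance has a popular
matching is NP-complete even if one agent has weight $\omega$, all other agents have
weight $1$, and every agent has at most three neighbors.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, give $x$ the list $y\succ z$ and the weight
$\omega$. For matchings containing $xy$ and $rz$, the gain of $xz$ becomes
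$1-\omega\in(0,1)$. So Claim~\ref{cl:forward} and the derivation of \eqref{eq:gap}
remain valid.

In Claim~\ref{cl:form}, pairing an unmatched $x$ with $y$ wins by at least $\omega>0$.
Let $\J_v$ be the instance with unit weights in which $x$ ranks $v=M(x)$ first. For a
challenger without the edge $xv$, the vote of $x$ is $-1$ in $\J_v$ and at least
$-\omega$ in the weighted instance. Hence $M$ is popular in $\J_v$, and
Lemma~\ref{lem:rigid} applies as before. Finally, replacing $L_z$ by $\{xy,uz\}$ wins by
$1+\omega$. So Claim~\ref{cl:form} holds as well.
\end{proof}

In a \emph{roommate instance}, the graph need not be bipartite. Votes, gains, and
popularity are defined as before.

\begin{theorem}\label{thm:room}
Deciding whether a strict roommate instance has a popular matching is NP-complete even
if every agent has at most three neighbors and the graph becomes bipartite after deleting
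two edges.
\end{theorem}

\begin{proof}
We add two gadgets to the core. The first has four agents:
\[
a\colon b\succ c,\qquad b\colon c\succ a,\qquad c\colon a\succ b\succ d,\qquad
d\colon s\succ c .
\]
The second has agents $p$ and $q$, and agents $u_i,p_i,q_i$ for $i\in\mathbb Z_3$:
\[
u_i\colon p_i\succ q_{i-1},\qquad p_i\colon q_i\succ u_i,\qquad
q_i\colon p_i\succ u_{i+1},\qquad p\colon q\succ t,\qquad q\colon p\succ u_0 .
\]
In addition, $u_0$ ranks $q$ last, $s$ ranks $d$ last, and $t$ ranks $p$ first. The
maximum degree is three. Deleting $ac$ and $u_1p_1$ leaves a bipartite graph in which
$b,d,q$ are workers and $a,c,p,u_0$ are firms. Let
$L=\{ab,cd,pq,p_0q_0,p_1q_1,p_2q_2\}$.

Assume that $\varphi$ is satisfiable. Let $M$ be the union of $L$ and the ring matching
from the second part of Lemma~\ref{lem:core}. On the core, put $\alpha_f=\ell(f)$ and
$\alpha_w=-\ell(w)$. Put $\alpha_b=\alpha_c=1$ and $\alpha_a=\alpha_d=-1$, and let
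$\alpha$ vanish on the second gadget. The edge $bc$ has gain $2$, and all other new edges
have gain $0$. Since $\alpha_s=1$ and $\alpha_t=0$, the vector $\alpha$ satisfies
\eqref{eq:dual}. Summing these inequalities over the edges and the unmatched agents of a
challenger $N$ gives $\Delta(N,M)\le\sum_v\alpha_v=0$, which does not require
bipartiteness. So $M$ is popular.

Conversely, let $M$ be popular. An agent who is somebody's first choice must be matched,
as otherwise pairing these two helps both and hurts at most one agent. Hence $a$, $b$, and
$c$ are matched, which forces $ab,cd\in M$. For the same reason, each of the four pairs
$p_iq_i$ and $pq$ either belongs to $M$ or is \emph{split}, meaning that both of its
agents are matched to their other neighbors.

Suppose that $p_iq_i$ is split. Then $u_i$ and $u_{i+1}$ are matched to $p_i$ and $q_i$,
so $p_{i+1}q_{i+1}$ and $p_{i+2}q_{i+2}$ belong to $M$. Form a challenger by inserting
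$p_iq_i$, $u_{i+1}p_{i+1}$, and $q_{i+1}u_{i+2}$ and removing the edges that meet them. If
$u_{i+2}$ is unmatched in $M$, this helps $p_i,q_i,u_{i+1},u_{i+2}$ and hurts only
$u_i,p_{i+1},q_{i+1}$. Otherwise, $u_{i+2}=u_0$ and $pq$ is split. We then also insert
$pq$, which additionally helps $p$ and $q$ and hurts $t$. In both cases, the challenger
wins. So $p_iq_i\in M$ for all $i$, and $u_1$ and $u_2$ are unmatched.

If $pq$ is split, then inserting $pq$, $u_0q_2$, and $p_2u_2$ helps $p,q,u_0,u_2$ and
hurts only $t,p_2,q_2$. This is impossible as well, so $L\subseteq M$ and $u_0$ is
unmatched.

It follows that $M\setminus L$ is a matching of the core. It is popular there, because
every challenger in the core can be extended by $L$. By Lemma~\ref{lem:rigid} with
$X=\emptyset$, it is a ring matching. Moreover, $M$ stays popular when $ac$ and $u_1p_1$
are deleted, so it has a level function $\ell$ in the resulting bipartite instance. The
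edge $bc$ has gain $2$ and all levels lie in $[-1,1]$, so $\ell(c)=1$. The edges $ds$,
$tp$, and $qu_0$ have gain $0$. Therefore,
\[
\ell(s)\ge\ell(d)=\ell(c)=1>0=\ell(u_0)\ge\ell(q)=\ell(p)\ge\ell(t),
\]
and $\varphi$ is satisfiable by Lemma~\ref{lem:core}.
\end{proof}

\section{Conclusion}

We have shown that one tie of length two makes the existence of a popular matching
NP-complete to decide, which answers the question of \citet{CHK17}. In particular, unless
$\mathrm{P}=\mathrm{NP}$, bounding the number of ties, their length, and the length of the
lists all at once does not lead to a polynomial-time algorithm. Hybrid instances give an
efficient algorithm when one agent has ties and everybody must be matched, and this
algorithm cannot be extended to one unmatched agent or to two agents with ties. The same
core construction yields hardness for one weighted voter and for roommate instances of
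maximum degree three.

Some boundary cases are not covered by our results. The second part of
Theorem~\ref{thm:complete} uses one long tie, and it would be interesting to know whether
two ties of length two suffice for complete instances with sides of equal size.
Theorem~\ref{thm:weight} says nothing about a single voter of weight greater than one.
Finally, we leave open the complexity for roommate instances that become bipartite after
deleting just one edge.

\end{document}
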